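\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathsf T}
\newcommand{\ts}{\tilde s}
\newcommand{\csm}{c^{sm}}
\newcommand{\ssm}{s^{sm}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\im{im}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{corollary}[fact]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[fact]{Definition}
\newtheorem{example}[fact]{Example}
\newtheorem{remark}[fact]{Remark}

\title[SSM classes of quiver loci]{Segre-Schwartz-MacPherson classes of quiver loci and two-step positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
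Feh\'er and Rim\'anyi wrote the Segre-Schwartz-MacPherson (SSM) class of each orbit of the $A_2$ quiver as a multiplicity-free sum of their functions $\ts_\lambda$, and conjectured a two-step positivity property for quivers in general. First, we extend their theorem to all quivers of type $A$, in any orientation, and to motivic Segre classes. The formula is a multiplicity-free sum of products of functions $\ts_{u,v}$, which include the $\ts_\lambda$. Second, we prove that the Schur expansion of every $\ts_{u,v}$ has alternating signs. Third, we determine the range of the original conjecture. Among connected quivers without oriented cycles, products of the $\ts_\lambda$ alone give positive expansions exactly for the equioriented $A_n$ quivers with $n\leq 3$. In types $D$ and $E$ positivity fails even for more general arguments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quiver loci, stable formulas}
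Let $Q$ be a quiver without oriented cycles on the vertices $1,\ldots,n$, and let $E_i=\C^{d_i}$. The group $G=\prod GL(E_i)$ acts on $V=\bigoplus_{i\to j}\Hom(E_i,E_j)$. Equivariant characteristic classes of the orbits are universal formulas for the loci where a diagram of vector bundle maps has a given isomorphism type. Buch and Fulton \cite{BF} and Buch \cite{B} expanded the fundamental classes of orbit closures in products of Schur functions, evaluated at the virtual bundles
\[
\xi_i=E_i-\sum_{j\to i}E_j .
\]
Such expansions are {\em stable}: the same functions serve for all ranks.

\subsection{The $A_2$ theorem and two-step positivity}
The SSM class is an inhomogeneous refinement of the fundamental class. Feh\'er and Rim\'anyi \cite{FR} defined power series $\ts_\lambda=s_\lambda+\ldots$, the stable SSM classes of matrix Schubert cells. Their main formula \cite[Theorem 9.1]{FR} concerns the set $\Sigma^r$ of maps $E_1\to E_2$ with $r$-dimensional kernel. For $l=d_2-d_1\geq0$ it reads
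\begin{equation}\label{eq:A2}
\ssm(\Sigma^r)=\sum_{\lambda_r\geq r+l\geq\lambda_{r+1}}\ts_\lambda(E_2-E_1).
\end{equation}
They conjectured that SSM classes of quiver loci, and of other degeneracy loci, have non-negative $\ts$-expansions, and that the Schur expansions of the $\ts_\lambda$ alternate in sign. They did not specify the arguments of the $\ts_\lambda$ for a general quiver. With Buch's arguments, the first step says that
\begin{equation}\label{eq:P}
\ssm(\Omega)=\sum_{\mu}c_\mu\,\ts_{\mu_1}(\xi_1)\cdots\ts_{\mu_n}(\xi_n)\qquad\text{with all }c_\mu\geq0 .
\end{equation}

The second step was proved by Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS}. Rim\'anyi \cite{R2} interpreted the $\ts_\lambda$ as probabilities in a six-vertex model, and found the analogues of (\ref{eq:A2}) for symmetric and skew-symmetric matrices. For larger quivers there are formulas in the Chern roots of the $E_i$: the shuffle formulas of Rim\'anyi \cite{R1} for Dynkin quivers, and the pipe dream and component formulas of Elkin \cite{E1,E2} in type $A$. These are not stable expansions, and they do not address (\ref{eq:P}). Our three results are described next.

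\subsection{A stable formula for all quivers of type $A$}
In Section \ref{sec:functions} we define power series $\ts_{u,v}$ indexed by pairs of doubly infinite words. The $\ts_\lambda$ are those with $u=\ldots000111\ldots$. Theorem \ref{thm:main} states that for every orbit of every type $A$ quiver
\begin{equation}\label{eq:intro}
\ssm(\Omega)=\sum\ \ts_{u_0,v_1}(\xi_1)\,\ts_{u_1,v_2}(\xi_2)\cdots\ts_{u_{n-1},v_n}(\xi_n).
\end{equation}
The sum runs over an explicit set of sequences of words, and each sequence occurs once. For $A_2$ the formula reduces to (\ref{eq:A2}). Its analogue for motivic Segre classes is proved in the Appendix.

\subsection{Alternating Schur expansions}
Theorem \ref{thm:signs} states that the Schur expansion of every $\ts_{u,v}$ alternates in sign with the degree. Thus two-step positivity holds for all quivers of type $A$, with the $\ts_{u,v}$ as building blocks.

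\subsection{The range of the original conjecture}
For the equioriented $A_3$ quiver we deduce (\ref{eq:P}), with explicit coefficients $0$ and $1$ (Theorem \ref{thm:A3}). For every connected quiver other than the equioriented $A_1,A_2,A_3$ we disprove (\ref{eq:P}), both for orbits and for orbit closures (Theorem \ref{thm:range}). So the family $\ts_\lambda$ has to be enlarged already in type $A$. In types $D$ and $E$ we give no analogue of (\ref{eq:intro}). Instead, Theorem \ref{thm:DE} shows that the probabilistic interpretation behind (\ref{eq:intro}) fails there, and that (\ref{eq:P}) stays false if the $\xi_i$ are replaced by any finite list of their sums.

\subsection{Conventions}
Varieties are complex, cohomology has rational coefficients, and degrees are complex degrees. As in \cite{FR}, $s_\lambda=\det(c_{\lambda_i+j-i})$. For $f\in\Q[[c_1,c_2,\ldots]]$ we write $f(\xi)$ for its value at the Chern classes of $\xi$. We write $f(x_1,\ldots,x_k)$ for $f(-A)$, where $A$ has Chern roots $-x_1,\ldots,-x_k$. Then $s_\lambda(x_1,\ldots,x_k)$ is the usual Schur polynomial.

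\section{Equivariant SSM classes of quiver orbits}

We use Ohmoto's equivariant classes $\csm$ and $\ssm=\csm/c(V)$, see \cite{O} and \cite[Section 2]{FR}. SSM classes have the following properties.
\begin{enumerate}[(i)]
\item They are additive, and multiplicative for Cartesian products.
\item The class of a set of codimension $c$ has no terms of degree less than $c$. An invariant linear subspace with normal space $\nu$ has class $e(\nu)/c(\nu)$.
\item They commute with transversal pullback.
\end{enumerate}

Let $Q$ be a Dynkin quiver. Then $V$ has finitely many orbits and the action contains the scalars. Let $N=\bigoplus_kX_k\in V$ with $X_k$ indecomposable, and let $\Omega_N$ be its orbit. We recall some standard facts, cf.\ \cite{FR0}. The stabilizer of $N$ is connected, and its maximal torus scales the summands. Let $t_k$ be the weight of $X_k$, and let $\phi_N$ denote restriction to this torus. Write $T_N$ for the tangent space of $\Omega_N$ at $N$. The normal space is $\nu_N=\Ext^1(N,N)$, in which $\Ext^1(X_k,X_l)$ has weight $t_l-t_k$. For indecomposable $X,X'$ we have
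\begin{equation}\label{eq:ext}
\dim\Ext^1(X,X')=\max(0,-\langle X,X'\rangle),
\end{equation}
where $\langle d,d'\rangle=\sum_id_id'_i-\sum_{i\to j}d_id'_j$ is applied to the dimension vectors. Since $\langle X,X\rangle=1$, we have $e(\nu_N)\neq0$. Hence the interpolation theorem of Feh\'er and Rim\'anyi applies, and takes the following form.

\begin{theorem}\cite[Theorem 2.7]{FR}\label{thm:int}
The class $\csm(\Omega_M)$ is the only $W\in H^*(BG)$ such that, for all $N\in V$,
\begin{enumerate}[(I)]
\item $\phi_N(W)=c(T_N)P_N$ for a polynomial $P_N$,
\item $P_M=e(\nu_M)$,
\item $\deg P_N<\dim\nu_N$ if $N\not\cong M$.
\end{enumerate}
\end{theorem}

\section{The $\ts_{u,v}$ functions}\label{sec:functions}

The construction below is the transfer matrix of a coloured stochastic vertex model, cf.\ \cite{BW}. Producing symmetric functions from the Yang-Baxter equation in this way is an idea of Fomin and Kirillov \cite{FK}.

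\subsection{Words and wires}
A {\em word} is a sequence $u=(u_j)_{j\in\Z}$ of letters from a finite alphabet which is constant for $j\ll0$ and for $j\gg0$. We call the integers {\em sites} and picture them vertically. Let $\sigma_k$ exchange the letters at the sites $k$ and $k+1$. Let $\ell(u,v)\leq\infty$ be the least number of such exchanges that turns $u$ into $v$. For given $u$ and $D$ only finitely many $v$ have $\ell(u,v)\leq D$.

Let $\mathcal A$ be a power series ring over $\Q$ with maximal ideal $\mathfrak m$. Our operators are $\mathcal A$-linear and act on the $\mathfrak m$-adic completion of the free $\mathcal A$-module on words. Limits of operators are taken pointwise. They are compatible with composition, because all operators preserve the $\mathfrak m$-adic filtration. For $x\in\mathfrak m$ put
\[
R_k(x)=\frac{1+x\sigma_k}{1+x}.
\]
This operator preserves the sum of the coefficients, and fixes $u$ if $u_k=u_{k+1}$. Hence $R_k(x)\to1$ as $|k|\to\infty$. The operators $R_k$ and $R_l$ commute for $|k-l|\geq2$, and
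\begin{equation}\label{eq:YB}
\begin{gathered}
R_k(x)R_k(-x)=1,\\
R_k(x)R_{k+1}(x+x')R_k(x')=R_{k+1}(x')R_k(x+x')R_{k+1}(x).
\end{gathered}
\end{equation}

Suppose that each site holds a {\em wire}, and that each wire has a parameter in $\mathfrak m$. Auxiliary wires with parameter $0$ will be called {\em blank}. To the exchange of the wires at $k$ and $k+1$, with respective parameters $z$ and $z'$, assign the operator $R_k(z'-z)$. The relations above lift the Coxeter relations. Therefore {\em the operator assigned to a finite sequence of exchanges depends only on the resulting rearrangement of the wires}.

\subsection{Commuting sweeps}
Moving a wire with parameter $t$ from far above to far below, through blank wires, gives the operator
\[
\TT(t)=\lim_{a\to-\infty,\ b\to\infty}R_a(t)R_{a+1}(t)\cdots R_b(t).
\]
The limit exists. Indeed, if we start from $u$ and work modulo $\mathfrak m^{D+1}$, then only words with $\ell(u,v)\leq D$ appear, and $R_k$ fixes all of them for large $|k|$. Moving the wire upwards gives $\TT(t)^{-1}=\lim R_b(-t)\cdots R_a(-t)$.

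Now move two adjacent wires from far above to far below. Exchanging them before or after the move gives the same operator, and both exchanges tend to $1$. Hence $\TT(t)\TT(t')=\TT(t')\TT(t)$, and the coefficients $H_j$ of $\log\TT(t)=\sum_{j\geq1}H_jt^j$ commute. For $\xi=B-A$, where $A$ and $B$ have Chern roots $\alpha_i$ and $\beta_i$, put
\[
\TT(\xi)=\prod_i\TT(\beta_i)\prod_i\TT(\alpha_i)^{-1}=\exp\Big(\sum_j\mathsf p_jH_j\Big).
\]
Here $\mathsf p_j=\sum\beta_i^j-\sum\alpha_i^j$ is Newton's polynomial in the Chern classes of $\xi$.

\begin{definition}
Let $\ts_{u,v}\in\Q[[c_1,c_2,\ldots]]$ be the coefficient of $v$ in $\exp(\sum\mathsf p_jH_j)\,u$. Thus $\TT(\xi)u=\sum_v\ts_{u,v}(\xi)\,v$.
\end{definition}

The series $\ts_{u,v}$ has no terms of degree less than $\ell(u,v)$, and $\sum_v\ts_{u,v}=1$. The operator $\TT(\xi)$ commutes with translating words and with identifying letters.

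\begin{example}\label{ex:step}
For a partition $\lambda$ and $h\in\Z$, let $v(\lambda,h)$ have the letter $0$ on the set
\[
I(\lambda,h)=\{h+\lambda_j-j+1:j\geq1\}
\]
and the letter $1$ elsewhere. In an upward sweep of $v(\emptyset,h)$ only the highest $0$ can move, so
\[
\TT(-x)^{-1}v(\emptyset,h)=\sum_{j\geq0}\frac{x^j}{(1+x)^{j+1}}\,v((j),h).
\]
These coefficients are the series $\ts_j(x)$, see Proposition \ref{prop:old}.
\end{example}

\section{SSM classes for type $A$ quiver representations}\label{sec:main}

In this section $Q$ has one arrow between $i$ and $i+1$ for each $i<n$, in either direction. Its indecomposable representations are the intervals $[p,q]$.

\subsection{Gates, routes, histories}
The following notions are modeled on laminations of a triangulated polygon and their shear coordinates \cite{FT}.

Put $h_i=\rk\xi_1+\ldots+\rk\xi_i$, so that $h_0=0$. For $0\leq i\leq n$, {\em gate $i$} is a copy of $\Z$ cut into a lower half $i^-=\Z_{\leq h_i}$ and an upper half $i^+=\Z_{>h_i}$. Both halves of the gates $0$ and $n$ are called {\em open}. Every other gate has one open and one {\em closed} half:
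\[
i^+\text{ is open if }i\to i+1,\qquad\qquad i^-\text{ is open if }i\leftarrow i+1 .
\]
The passage from gate $i-1$ to gate $i$ is {\em step $i$}.

A {\em route} is a pair $(a,b)$ of open halves, its entrance and its exit, with $a$ at an earlier gate than $b$. At the gates in between, the route lies in the closed half. It is {\em alive} in the steps between $a$ and $b$. It is {\em trivial} if it lies only in lower halves or only in upper halves. To the interval $[p,q]$ we assign the following route.
\begin{itemize}
\item The entrance is $(p-1)^+$ if this half is open. Otherwise it is the last open lower half before gate $p-1$.
\item The exit is $q^-$ if this half is open. Otherwise it is the first open upper half after gate $q$.
\end{itemize}
By Lemma \ref{lem:routes}(1) below, these routes are non-trivial and distinct. A {\em type} is a multiset of non-trivial routes. The type of a representation consists of the routes of its summands.

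\begin{definition}
A {\em history} is a sequence of words $u_0,v_1,u_1,\ldots,u_{n-1},v_n$, whose letters are names of open halves, such that
\begin{itemize}
\item $u_0$ has the letter $0^-$ on $\Z_{\leq0}$ and the letter $0^+$ on $\Z_{>0}$;
\item $\ell(u_{i-1},v_i)<\infty$;
\item $u_i$ is obtained from $v_i$ by filling the open half of gate $i$ with its own name.
\end{itemize}
In the {\em type} of the history, a non-trivial route $(a,b)$ with $b$ at gate $i$ occurs once for each site of $b$ at which $v_i$ has the letter $a$. For a type $m$ put
\[
Z_m=\sum_{\text{histories of type }m}\ \prod_{i=1}^n\ts_{u_{i-1},v_i}(\xi_i).
\]
\end{definition}

The only letter that occurs infinitely often on $b$ gives a trivial route, so the type of a history is finite. In each degree only finitely many histories contribute to $Z_m$.

\begin{theorem}\label{thm:main}
If $m$ is the type of a representation $M\in V$, then $\ssm(\Omega_M)=Z_m$. For all other types $Z_m=0$.
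\end{theorem}

\begin{example}
For $1\to2\leftarrow3$ and $d=(1,1,1)$ we have $h=(0,1,0,1)$, and the open halves are $0^\pm,1^+,2^-,3^\pm$. If no letter moves, the only non-trivial route is $(0^+,3^-)$, at site $1$. This is the type of the open orbit. The type of $[1,2]\oplus[3,3]$ is $\{(0^+,2^-),(0^-,3^-)\}$. It arises from a single exchange $\sigma_0$ in step $1$ or in step $2$. So the class of this orbit starts with $c_1(\xi_1)+c_1(\xi_2)=c_1(E_2-E_3)$, as it should.
\end{example}

We prove the theorem by interpolation, as Buch and Rim\'anyi \cite{BR} did for fundamental classes.

\subsection{Routes and extensions}
We order the entrances, and separately the exits. In both orders the lower halves precede the upper ones. Among entrances, a later lower half is smaller and a later upper half is larger. Among exits, an earlier lower half is smaller and an earlier upper half is larger. We say that $(a,b)$ {\em overtakes} $(a',b')$ if the two routes are alive in a common step, $a<a'$, and $b>b'$.

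For an interval $X$ put $g_i(X)=1$ if its route passes from an upper to a lower half in step $i$, $g_i(X)=-1$ if it does the opposite, and $g_i(X)=0$ otherwise.

\begin{lemma}\label{lem:routes}
Let $X=[p,q]$ and $X'=[p',q']$.
\begin{enumerate}
\item If $\delta$ is the dimension vector of $X$, then $g_i(X)=\delta_i-\sum_{j\to i}\delta_j$.
\item The space $\Ext^1(X,X')$ has dimension $1$ if the route of $X$ overtakes that of $X'$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The route of $X$ is in the upper half at gate $p-1$ and in the lower half at gate $q$. For $p\leq i<q$ it is in the lower half at gate $i$ exactly when $i\to i+1$. This gives the formula for $p\leq i\leq q$. The route visits gates before $p-1$ exactly when $p\to p-1$, and there it is in the lower half. It visits gates after $q$ exactly when $q\to q+1$, and there it is in the upper half. This gives the other cases.

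(2) Let the routes be $(a,b)$ and $(a',b')$. On each of the two sides, the gate of the entrance is strictly increasing in $p$, and the gate of the exit is strictly increasing in $q$. Hence $a<a'$ and $b>b'$ are equivalent, respectively, to
\begin{enumerate}
\item[(L)] $p<p'$ and $p'-1\to p'$, or $p>p'$ and $p\to p-1$;
\item[(R)] $q<q'$ and $q\to q+1$, or $q>q'$ and $q'+1\to q'$.
\end{enumerate}
We compare these conditions with (\ref{eq:ext}).

If the intervals share a vertex $i$, both routes are alive in step $i$. In this case $\langle X,X'\rangle$ is $1$ minus the number of the conditions (L), (R) that hold.

If the intervals are disjoint and adjacent, then (L) and (R) both say that the arrow between them points from $X$ to $X'$. If it does, then $\langle X,X'\rangle=-1$, and by (1) both routes are alive in the step indexed by the head of the arrow. If it does not, then $\langle X,X'\rangle=0$.

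In the remaining cases $\langle X,X'\rangle=0$. Suppose that (L) and (R) hold. If $q+1<p'$, then $a'=(p'-1)^+$, and $b$ is the first open upper half after gate $q$. If $q'+1<p$, then $b'=(q')^-$, and $a$ is the last open lower half before gate $p-1$. Either way the routes are not alive in a common step.
\end{proof}

\subsection{Restriction to an orbit}
Let $N=\bigoplus X_k\in V$. We define its {\em wiring diagram}. It has a wire with parameter $t_k$ for each summand, present in the steps in which the route $(a_k,b_k)$ of $X_k$ is alive. Order the wires by $b_k$, then by $a_k$, then by $k$, and call this order $\prec$. At the end of each step the wires are arranged from bottom to top according to $\prec$. At the start of a step the continuing wires keep their order. The wires entering through an open half are added, in the order $\prec$, at the bottom if the half is lower and at the top if it is upper. At both moments the wires whose routes are in the lower half lie below the others. In each step we pass from the first arrangement to the second by a shortest sequence of exchanges, called {\em crossings}.

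Two wires can cross only in the first step in which both are present. Wire $k$ crosses wire $l$ upwards exactly when its route overtakes that of $l$. The operator of this crossing $c$ is $R(w_c)$ with $w_c=t_l-t_k$. By Lemma \ref{lem:routes}(2), {\em the $w_c$ are the weights of $\nu_N$}.

For a set $S$ of crossings, reconnect the two wires at each crossing outside $S$ so that they do not cross. We obtain paths from entrances to exits. Their non-trivial routes form the {\em type of $S$}.

\begin{lemma}\label{lem:full}
The set of all crossings is the only set whose type is that of $N$.
\end{lemma}

\begin{proof}
The full set clearly has this type. If $S$ has this type, then its paths have exactly the routes of the $X_k$, because there are as many paths as summands. Two paths must cross if the route of one overtakes that of the other: they lie in one order when the later one enters, and in the opposite order when the earlier one exits. Hence $|S|\geq\dim\nu_N$, which is the number of all crossings.
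\end{proof}

\begin{proposition}\label{prop:key}
For every type $m$ we have
\[
\phi_N(Z_m)=\frac1{c(\nu_N)}\sum_{S\text{ of type }m}\ \prod_{c\in S}w_c .
\]
\end{proposition}

\begin{proof}
Call a word {\em admissible} at gate $i$ if its letter counts on the open halves of this gate are those that $m$ prescribes for the non-trivial routes. Define a linear map $\Gamma_i$ which kills the other words. For $i<n$ it fills the open half of an admissible word with its name, and $\Gamma_n$ sends admissible words to $1$. Then
\[
Z_m=\Gamma_n\TT(\xi_n)\cdots\Gamma_1\TT(\xi_1)\,u_0 .
\]
By Lemma \ref{lem:routes}(1), $\phi_N$ turns $\TT(\xi_i)$ into $\prod_k\TT(t_k)^{g_i(X_k)}$, and $h_i-h_{i-1}=\sum_kg_i(X_k)$.

For $L\geq0$ we place the wiring diagram on $\Z$ as follows. Just before and just after gate $i$, the wires in the lower half occupy consecutive sites ending at $h_i-L$. Those in the upper half occupy consecutive sites starting at $h_i+L+1$. All other sites hold blank wires. Let $A_i^L$ be the operator of the finite rearrangement which performs step $i$ and keeps the blank wires in their order. Since $h_i-h_{i-1}$ is the net number of wires that move to the lower half, the same $2L$ blank wires separate the two clusters at both ends of the step. Put
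\[
Z^L=\Gamma_nA_n^L\cdots\Gamma_1A_1^L\,u_0 .
\]

First, $Z^L\to\phi_N(Z_m)$ as $L\to\infty$. Indeed, we may perform step $i$ by rearranging each cluster, moving the wires that change sides one at a time across the $2L$ blank wires, and rearranging each cluster again. The rearrangements of the clusters consist of a bounded number of exchanges at sites tending to $\pm\infty$, so they tend to $1$. The long moves tend to $\TT(t_k)^{g_i(X_k)}$.

Second, $Z^L$ does not depend on $L$. Let $O_i$ and $O'_i$ be the operators that move both clusters outwards by $L$ sites, just before and just after gate $i$. Then $A_i^L=O_iA_i^0(O'_{i-1})^{-1}$. Each of $O_i$, $O'_i$ is a product of two commuting factors, one for each half. On a closed half the factors of $O_i$ and $O'_i$ are equal, and they commute with $\Gamma_i$. On an open half the factor of $O_i$ only rearranges the letters there, with coefficients summing to $1$, so $\Gamma_i$ absorbs it. The factor of $(O'_i)^{-1}$ on an open half acts on a constant string, so it acts trivially. Hence $(O_i')^{-1}\Gamma_iO_i=\Gamma_i$. In the same way $(O'_0)^{-1}u_0=u_0$ and $\Gamma_nO_n=\Gamma_n$. Thus $Z^L=Z^0$.

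Finally, for $L=0$ the blank wires are not involved in any exchange, and their letters contribute only trivial routes. The operator $A_i^0$ is the product of the operators $(1+w_c\sigma)/(1+w_c)$ over the crossings of step $i$. If we choose the term $w_c\sigma$ exactly for $c\in S$, then the letters travel along the paths of $S$. This gives the stated value of $Z^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $W_m=c(V)Z_m$. For $N=0\in V$ we have $\nu_N=V$, and $\phi_N$ is restriction to a maximal torus of $G$. So Proposition \ref{prop:key} shows that $W_m$ is a polynomial, that is, $W_m\in H^*(BG)$. For any $N$ it gives
\[
\phi_N(W_m)=c(T_N)\sum_{S\text{ of type }m}\ \prod_{c\in S}w_c .
\]
By Lemma \ref{lem:full}, the sum equals $e(\nu_N)$ if $m$ is the type of $N$, and has degree less than $\dim\nu_N$ otherwise. Theorem \ref{thm:int} now gives the first claim.

For any other type, $W_m$ vanishes on the open orbit $\Omega$, whose diagram has no crossings. Then $\csm(\Omega)+W_m$ satisfies the conditions that characterize $\csm(\Omega)$. Hence $W_m=0$.
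\end{proof}

\begin{remark}
The finite sum in Proposition \ref{prop:key} has the shape of Su's restriction formula for Schubert cells \cite{Su}. For $N=0\in V$ it is a version of Elkin's subway formula \cite{E2}.
\end{remark}

\section{Matrix Schubert cells and Schur expansions}\label{sec:schur}

\subsection{The $\ts_{u,v}$ functions as stable SSM classes}
Let $K\leq r$, and let $\iota:\{1,\ldots,K\}\to\{1,\ldots,r\}$ be injective. Let $C_\iota\subset\Hom(\C^K,\C^r)$ be the orbit of the matrix with entries $1$ at $(\iota(j),j)$ and $0$ elsewhere, under lower triangular matrices on the left and upper triangular matrices on the right. We take $\ssm(C_\iota)$ equivariantly for the torus of $GL_K$, with Chern roots $-x_1,\ldots,-x_K$.

\begin{lemma}\label{lem:cells}
Let $k\leq K$. Let $u$ be constant on $\Z_{\leq k}$ and equal to a letter $\omega$ on $\Z_{>K}$, and let $v$ agree with $u$ outside $\{1,\ldots,r\}$. In degrees at most $r-K$ we have
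\[
\ts_{u,v}(x_1,\ldots,x_k)=\sum_\iota\ssm(C_\iota)\big|_{x_{k+1}=\ldots=x_K=0}.
\]
The sum is over those $\iota$ for which $v_{\iota(j)}=u_j$ for all $j$, and $v$ has the letter $\omega$ at the other sites of $\{1,\ldots,r\}$.
\end{lemma}

\begin{proof}
Consider the equioriented quiver with $d=(1,2,\ldots,K,r,r-1,\ldots,1)$. Let $N$ consist of the standard inclusions, the zero map in the middle, and the standard projections. Varying the middle map gives a torus-invariant copy of $\Hom(\C^K,\C^r)$ through $N$. It is transversal to all orbits, because $G$ is transitive on the chains of injections and surjections. Each $C_\iota$ is its intersection with an orbit, in which the entry at $(i,j)$ corresponds to a summand $[j,K+r+1-i]$. Hence Theorem \ref{thm:main} and Proposition \ref{prop:key} compute $\ssm(C_\iota)$ from the wiring diagram of $N$.

In this diagram all crossings occur in step $K+1$. There the wires of $[K,K],\ldots,[1,K]$ move up, in turn, across the other $r$ wires, whose parameters we set to $0$. After this step the $i$th wire from the bottom belongs to $[K+1,K+r+1-i]$. Put $U_j(x)=R_{j+r-1}(x)\cdots R_j(x)$. Then $\ssm(C_\iota)$ is the coefficient, in
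\[
U_1(x_1)\cdots U_K(x_K)\,(1,2,\ldots,K,\omega,\omega,\ldots),
\]
of the string which has the letter $j$ at the site $\iota(j)$ for all $j$. Strings with one of the letters $1,\ldots,K$ above the site $r$ occur only in degrees greater than $r-K$.

Now set $x_{k+1}=\ldots=x_K=0$, and rename the letter $j$ to $u_j$. In degrees at most $r-K$ we may replace $U_j(x_j)$ by $\TT(-x_j)^{-1}$, since each additional factor $R_i$ meets two equal letters. This gives the claim.
\end{proof}

The next statement is Rim\'anyi's six-vertex realization of the $\ts_\lambda$ \cite{R2}.

\begin{proposition}\label{prop:old}
We have $\ts_{v(\emptyset,h),v(\lambda,h)}=\ts_\lambda$.
\end{proposition}

\begin{proof}
By translation we may take $h=k=K$ large in Lemma \ref{lem:cells}. The $C_\iota$ in the sum are those for which the image of $\iota$ is $\{k+\lambda_j-j+1:j\leq k\}$. Their union is the matrix Schubert cell indexed by $\lambda$ in \cite{FR}. Its SSM class is $\ts_\lambda(x_1,\ldots,x_k)$ by \cite[Theorem 8.5]{FR}. Let $r\to\infty$, and then $k\to\infty$.
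\end{proof}

\subsection{Alternating signs}

\begin{theorem}\label{thm:signs}
If $\ell(u,v)<\infty$, then $(-1)^{|\mu|-\ell(u,v)}$ times the coefficient of $s_\mu$ in $\ts_{u,v}$ is non-negative.
\end{theorem}

We use the following case of \cite[Theorem 2.2]{AMSS}. Let $F$ be a constructible function on a flag variety whose characteristic cycle is effective, for instance the stalk Euler characteristic of a perverse sheaf. Then $\ssm(F)$ becomes effective when the signs of its odd-dimensional components are changed.

\begin{proof}
Fix $D\geq\ell(u,v)$. After a translation, Lemma \ref{lem:cells} applies with $k\geq D$ and $r-K\geq D$. On $GL_r/B$ let $F$ be the indicator function of the union of the cells $B^-\pi B/B$ with $v_{\pi(j)}=u_j$ for $1\leq j\leq r$. We claim that $F$ or $-F$ is the stalk Euler characteristic of a perverse sheaf.

Translation by the longest permutation turns these cells into the cells $BwB/B$ with $w\in\tau W_P\rho^{-1}$. Here $W_P$ is the stabilizer of the sorted rearrangement of $(u_1,\ldots,u_r)$, $P$ is the corresponding parabolic subgroup, and $\tau,\rho$ are shortest in their cosets $\tau W_P,\rho W_P$. We follow an argument of Mirkovi\'c, see \cite{AB}, and \cite[Chapter 7]{Ac} for background. In the $B$-equivariant derived category of $GL_r/B$ consider the convolution
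\[
\mathcal K=\Delta_\tau*\mathcal L*\nabla_{\rho^{-1}} .
\]
Here $\Delta_w$ and $\nabla_w$ are the standard and costandard perverse sheaves, and $\mathcal L$ is the constant perverse sheaf on $P/B$. Taking stalk Euler characteristics turns convolution into multiplication in $\Z[S_r]$, and sends both $\Delta_w$ and $\nabla_w$ to $\pm w$. Hence $\mathcal K$ goes to $\pm\sum_{w\in\tau W_P\rho^{-1}}w$.

The complex $\Delta_\tau*\mathcal L$ is the $!$-extension of the constant perverse sheaf on $B\tau P/B$, and $\mathcal L*\nabla_{\rho^{-1}}$ is the $*$-extension of the one on $P\rho^{-1}B/B$. Both inclusions are affine, so both complexes are perverse. By Artin's vanishing theorem, $\Delta_\tau*(-)$ preserves ${}^pD^{\geq0}$ and $(-)*\nabla_{\rho^{-1}}$ preserves ${}^pD^{\leq0}$. The two ways of bracketing $\mathcal K$ therefore show that it is perverse, which proves the claim.

It follows that, for some sign $\varepsilon$ and all $j$, the degree $j$ part of $\varepsilon(-1)^j\ssm(F)$ is a non-negative combination of Schubert classes. The function $F$ is pulled back from the variety of flags of dimensions $1,\ldots,K$ in $\C^r$, where its SSM class is represented by $\sum_\iota\ssm(C_\iota)$. The cohomology of this variety agrees with $\Q[x_1,\ldots,x_K]$ in degrees at most $r-K$. So for $j\leq D$ the degree $j$ part of $\varepsilon(-1)^j\sum_\iota\ssm(C_\iota)$ is a non-negative combination of Schubert polynomials. This property is preserved when the last variables are set to zero \cite[Chapter IV]{M}. For a symmetric polynomial in $x_1,\ldots,x_k$, the Schubert expansion is the Schur expansion. By Lemma \ref{lem:cells}, $\varepsilon(-1)^{|\mu|}$ times the coefficient of $s_\mu$ in $\ts_{u,v}$ is non-negative for $|\mu|\leq D$.

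It remains to find $\varepsilon$. Let $\ell=\ell(u,v)$. The coefficient of $x_1\cdots x_\ell$ in $\ts_{u,v}(x_1,\ldots,x_k)$ counts the shortest sequences of exchanges from $u$ to $v$, so it is positive. Hence $\varepsilon=(-1)^\ell$.
\end{proof}

\section{Equioriented quivers}\label{sec:equi}

For $1\to2\to\ldots\to n$ we have $h_i=d_i$, and the factor $\xi_1=E_1$ can be removed from Theorem \ref{thm:main}.

\begin{corollary}\label{cor:equi}
Let $m_{pq}$ be the multiplicity of $[p,q]$ in $M$. Then
\[
\ssm(\Omega_M)=\sum\ \prod_{i=2}^n\ts_{u_{i-1},v_i}(E_i-E_{i-1}).
\]
Here $u_1$ has the letter $1$ on $\Z_{\leq d_1}$ and $2$ elsewhere, and $u_i$ is obtained from $v_i$ by writing $i+1$ on $\Z_{>d_i}$. The sum is over those $v_2,\ldots,v_n$ for which $v_{q+1}$ has exactly $m_{pq}$ letters $p$ on $\Z_{>d_{q+1}}$, for all $p\leq q<n$.
\end{corollary}

\begin{proof}
Rename the letter $(p-1)^+$ to $p$, and identify $0^-$ with $1$. Then $u_0$ becomes constant, and step $1$ acts trivially. So the stated sum is the sum of the $Z_m$ over all types that give the numbers $m_{pq}$ ($q<n$) after this identification. These numbers and $d$ determine $M$. By Theorem \ref{thm:main}, the only non-zero term is $\ssm(\Omega_M)$.
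\end{proof}

For $n=2$ the condition on $v_2$ says that $I(\lambda,d_1)$ has exactly $r=m_{11}$ elements above $d_2$. By Proposition \ref{prop:old} this is (\ref{eq:A2}). For $n=3$ the $\ts_\lambda$ still suffice.

\begin{theorem}\label{thm:A3}
Let $\Omega$ be the orbit of $E_1\xrightarrow{f}E_2\xrightarrow{f'}E_3$. Then
\[
\ssm(\Omega)=\sum_{\lambda,\mu}\ts_\lambda(E_2-E_1)\,\ts_\mu(E_3-E_2).
\]
The sum is over the pairs for which $I=I(\lambda,d_1)$ and $J=\{d_3+j-\mu_j:j\geq1\}$ satisfy
\begin{gather*}
|I\cap\Z_{>d_2}|=\dim\ker f,\qquad |J\cap\Z_{\leq d_2}|=\dim\ker f',\\
|I\cap J\cap\Z_{\leq d_2}|=\dim(\im f\cap\ker f').
\end{gather*}
\end{theorem}

\begin{proof}
The three dimensions are $m_{11}$, $m_{12}+m_{22}$ and $m_{12}$. In Corollary \ref{cor:equi}, the word $v_2$ with its letters $1$ on $I$ has weight $\ts_\lambda(E_2-E_1)$. The condition on $v_2$ is the first condition of the theorem. The word $u_2$ has the letter $1$ on $I\cap\Z_{\leq d_2}$ and the letter $2$ on the rest of $\Z_{\leq d_2}$.

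The other conditions count the letters $1$ and $2$ of $v_3$ on the set $\Z_{>d_3}$. We use the self-duality familiar from the symmetric exclusion process: applying $\sigma_k$ to the word changes these counts in the same way as applying $\sigma_k$ to the set. So we may keep $u_2$ fixed, and apply the factors $R_k$ of $\TT(E_3-E_2)$ to the set, in reverse order. Reversing the sweeps is the same as conjugating by the reflection $j\mapsto2d_3+1-j$. By Proposition \ref{prop:old}, the set becomes the reflection $J$ of $I(\mu,d_3)$ with weight $\ts_\mu(E_3-E_2)$. Counting the letters of $u_2$ on $J$ gives the last two conditions.
\end{proof}

\section{The limits of positivity}\label{sec:limits}

\subsection{Deleting a vertex}\label{sec:delete}
Let $Q$ be any quiver without oriented cycles. Let $Q'$ be obtained by deleting a vertex $k$ and adding an arrow $i\to j$ for each path $i\to k\to j$. Given spaces $E_i$ for $Q'$, put $E_k=\bigoplus_{i\to k}E_i$. The representation space $V'$ of $Q'$ is the subset of $V$ on which $\bigoplus_{i\to k}E_i\to E_k$ is the identity. The action map $GL(E_k)\times V'\to V$ is an open embedding. So each orbit or orbit closure in $V'$ is the transversal preimage of one in $V$, of the same codimension. Restriction to $V'$ sends $\xi_k$ to $0$ and the other $\xi_i$ to those of $Q'$. Since $\ts_\lambda(0)$ is $1$ for $\lambda=\emptyset$ and $0$ otherwise, {\em a counterexample to (\ref{eq:P}) for $Q'$ gives one for $Q$}.

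\subsection{Expansions in products of $\ts_\lambda$ functions}

\begin{theorem}\label{thm:range}
Let $Q$ be a connected quiver without oriented cycles. If $Q$ is an equioriented $A_n$ quiver with $n\leq3$, then every orbit and every orbit closure has an expansion (\ref{eq:P}) with $c_\mu\in\{0,1\}$. Otherwise there is an orbit of codimension $2$ such that neither the orbit nor its closure has an expansion (\ref{eq:P}).
\end{theorem}

\begin{proof}
The first claim follows from Section \ref{sec:equi}, after multiplication by $\sum_\lambda\ts_\lambda(\xi_1)=1$. Different orbits have disjoint index sets, which gives the claim for closures.

For the second claim we delete vertices. If two vertices are joined by $m\geq2$ paths, we reach the quiver with $m$ arrows $1\to2$. Otherwise, if some vertex has two incoming or two outgoing arrows, we reach $1\to2\leftarrow3$ or $1\leftarrow2\to3$. In the remaining case $Q$ is equioriented of type $A$, and we reach $A_4$.

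For each of these four quivers we give a closed set $Y$ of codimension $2$ which is a single orbit up to a set of codimension at least $4$ in $V$. Then $Y$, the orbit and its closure have the same SSM class up to degree $3$. All $d_i$ will be at least $3$, so the classes $c(\xi_i)$ can be specialized freely in a graded ring that vanishes above degree $3$. By \cite[(1)]{FR}, if $\rk B=\rk A+1$, then the SSM class of the set of non-injective maps $A\to B$ is, up to degree $3$,
\begin{equation}\label{eq:F}
(s_2-2s_3-s_{21})(B-A)=(c_2-c_3-c_1c_2)(B-A).
\end{equation}

In the first three cases we work in $\Q[z_1,z_2,z_3]/(z_1^2,z_2^2,z_3^2)$. We send the last three of the classes $c(\xi_i)$ to $1+z_1$, $1+z_2$, $1+z_3$, and any other one to $1$. If $c(\xi)=1+z$ with $z^2=0$, then $\ts_\emptyset(\xi)=1-z$, $\ts_1(\xi)=z$, and the other $\ts_\lambda(\xi)$ vanish. So an expansion (\ref{eq:P}) becomes a multilinear polynomial which is non-negative at $(1,1,1)$. But in each case we will obtain
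\begin{equation}\label{eq:bad}
z_1z_2+z_1z_3+z_2z_3-4z_1z_2z_3,
\end{equation}
whose value there is $-1$. Note that (\ref{eq:F}) equals (\ref{eq:bad}) when $c(B-A)=\prod(1+z_i)$.

{\em The quiver $1\to2\to3\to4$ with $d=(3,7,10,4)$.} Let $Y$ be the set where $E_1\to E_4$ is not injective. Outside codimension $4$, the first two maps are injective and $E_2\to E_4$ is surjective. On this open set the rank of $E_1\to E_4$ determines the orbit, and composition is a submersion to $\Hom(E_1,E_4)$. So (\ref{eq:F}) applies with $B-A=\xi_2+\xi_3+\xi_4$.

{\em The quiver $1\leftarrow2\to3$ with $d=(3,5,3)$.} Let $Y$ be the set where $E_2\to E_1\oplus E_3$ is not injective. Outside codimension $4$, the cokernel at a point of $Y$ is a plane onto which both $E_1$ and $E_3$ surject. This is one orbit. Here (\ref{eq:F}) applies with $B-A=\xi_1+\xi_2+\xi_3$.

{\em The quiver $1\to2\leftarrow3$ with $d=(3,3,3)$.} Let $Y$ be the set where both maps are singular. Outside codimension $4$, their images are two distinct planes. This is one orbit. By (\ref{eq:A2}), the class of $Y$ is the product of the values of $1-\ts_\emptyset=c_1-c_1^2+\ldots$ at $\xi_2+\xi_3$ and at $\xi_1+\xi_2$. It specializes to $(z_2+z_3-2z_2z_3)(z_1+z_2-2z_1z_2)$, which is (\ref{eq:bad}).

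{\em The quiver with $m\geq2$ arrows $1\to2$, with $d_2=2m+1$ and $d_1=md_2-1$.} Let $Y$ be the set where $E_1\to E_2^{m}$ is not injective. Outside codimension $4$, the cokernel $C$ at a point of $Y$ is a plane and the induced map $E_2\to C^m$ is surjective. This is one orbit. Put $c(\xi_1)=1$ and $c(\xi_2)=1/(1-x)$ in $\Q[x]/(x^4)$. Then $\ts_j(\xi_2)=x^j/(1+x)^{j+1}$, and the other $\ts_\lambda(\xi_2)$ vanish. Formula (\ref{eq:F}) with $c(B-A)=(1-x)^{-m}$ gives
\[
\binom{m+1}2\ts_2(\xi_2)+\left((3-m)\binom{m+1}2-\binom{m+2}3\right)\ts_3(\xi_2).
\]
The last coefficient is negative for all $m\geq2$.
\end{proof}

\subsection{Types $D$ and $E$}
The SSM class of an orbit is a rational function of the Chern roots. In type $A$ it is non-negative at every real point at which the weights of $V$ are non-negative. This follows from Theorem \ref{thm:main} and Proposition \ref{prop:key} for $N=0\in V$, or from \cite{E2}. At such points the classes of the orbits form a probability distribution. No other Dynkin type has this property.

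\begin{theorem}\label{thm:DE}
Every quiver of type $D$ or $E$, in any orientation, has an orbit $\Omega$ with the following properties.
\begin{enumerate}
\item The class $\ssm(\Omega)$ is negative at a point at which all weights of $V$ are non-negative.
\item If $\eta_1,\ldots,\eta_m$ are non-negative integer combinations of the $\xi_i$, then $\ssm(\Omega)$ is not a non-negative combination of the products $\ts_{\mu_1}(\eta_1)\cdots\ts_{\mu_m}(\eta_m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with $D_4$, with a plane at the center and lines at the outer vertices. Let $\Omega$ be the open orbit. It is the set where the three maps define three distinct lines in the plane, as images or kernels. Give the plane the Chern roots $x,0$. Give an outer line the root $0$ if it is a source, and $x$ if it is a sink. Then $c(\xi_i)$ is $1+x$ at the center and $1$ elsewhere, and each arrow has the weights $x,0$.

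Setting the three coordinates of weight $0$ equal to $1$ gives a transversal slice $\C^3$ of weight $x$. After suitable sign changes, $\Omega$ meets it in the set of triples of distinct numbers. With $\theta=x/(1+x)$, inclusion-exclusion gives
\[
\ssm(\Omega)=1-3\theta+2\theta^2=(1-\theta)(1-2\theta).
\]
A larger quiver is obtained from $D_4$ by lengthening the arms. By Section \ref{sec:delete} it has an orbit with the same specialized class, and the new weights and the new $\xi_i$ are zero. Taking $x>1$ proves (1).

For (2), note that each $\TT(\eta_j)$ specializes to a power of $\TT(x)$. Apply $\TT(x)$ to a word $u$ with $\rho$ maximal constant runs. In each term, an exchange of different letters contributes $\theta$. A {\em stop}, where $R_k$ leaves different letters in place, contributes $1-\theta$. After a stop at $k$ the sweep carries the letter $u_k$, so the next stop is in a different run. Hence there are at most $\rho$ stops. The resulting word differs from the shift of $u$ by one site only at the stops, so it has at most $3\rho$ runs.

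By induction and Proposition \ref{prop:old}, there is an integer $b$, independent of $\mu_1,\ldots,\mu_m$, such that every product in (2) is a non-negative combination of terms $\theta^i(1-\theta)^j$ with $j\leq b$. A non-negative expansion would therefore make all Taylor coefficients of $(1-\theta)^{1-b}(1-2\theta)$ in $\theta$ non-negative. But this series converges for $|\theta|<1$ and is negative for $1/2<\theta<1$.
\end{proof}

\section{Appendix: Motivic Segre classes}

Let $mC(\Omega)\in K_G(V)[y]$ be the motivic Chern class, and let $mS(\Omega)=mC(\Omega)/\lambda_y(V^*)$. We now write the parameters multiplicatively. Blank wires have parameter $1$, and we work with power series over $\Q(y)$ in the differences $t-1$. For an ordered alphabet define
\[
R_k(w)u=u+\kappa\,\frac{1-w^{-1}}{1+yw^{-1}}\,(\sigma_ku-u),
\qquad
\kappa=\begin{cases}1&\text{if }u_k\leq u_{k+1},\\-y&\text{if }u_k>u_{k+1}.\end{cases}
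\]
The operators $\mathsf h_ku=u+\kappa(\sigma_ku-u)$ give the standard action of the Hecke algebra on words, with $(\mathsf h_k-1)(\mathsf h_k-y)=0$, and $R_k(w)=((w-1)\mathsf h_k+1+y)/(w+y)$. This is the stochastic form of Jimbo's $R$-matrix \cite{J,BW}, and it satisfies the multiplicative form of (\ref{eq:YB}). Define $\TT(\xi)$ by the product formula of Section \ref{sec:functions}, and let $\tilde G_{u,v}(\xi)$ be the coefficient of $v$ in $\TT(\xi)u$.

\begin{theorem}
Let $Q$ be of type $A$, and order the letters by the order of entrances. For $M\in V$ of type $m$ we have
\[
mS(\Omega_M)=\sum_{\text{histories of type }m}\ \prod_{i=1}^n\tilde G_{u_{i-1},v_i}(\xi_i).
\]
\end{theorem}

\begin{proof}
We use the interpolation theorem of Feh\'er, Rim\'anyi and Weber \cite[Theorem 5.5]{FRW1}, see also \cite[Section 4.2]{FRW2}. It assumes finitely many orbits and connected stabilizers, and that each stabilizer has a one-parameter subgroup with positive weights on the normal space. The last assumption holds by Lemma \ref{lem:routes}(2): let the weight of $X_k$ increase with its entrance $a_k$. The theorem states that $mC(\Omega_M)$ is the only class $W$ with the following properties. For all $N$ we have $\phi_N(W)=\lambda_y(T_N^*)P_N$ with a Laurent polynomial $P_N$. Moreover $P_M=\lambda_{-1}(\nu_M^*)$, and for $N\not\cong M$ the Newton polytope of $P_N$ lies in that of $\lambda_{-1}(\nu_N^*)-1$.

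Let $Z$ be the sum in the theorem. The reduction to $L=0$ in Proposition \ref{prop:key} uses only (\ref{eq:YB}) and the following facts: $R_k$ is congruent to $1$ modulo $\mathfrak m$, it only rearranges two adjacent letters, and it preserves the sum of the coefficients. These still hold. Hence $P_N=\lambda_y(\nu_N^*)\phi_N(Z)$ is a sum over the sets $S$ of type $m$. The term of $S$ is a product, over all crossings $c$, of polynomials of degree at most $1$ in $w_c^{-1}$ with coefficients in $\Z[y]$. For $N=0\in V$ this shows that $W=\lambda_y(V^*)Z$ lies in $K_G(V)[y]$.

As long as the letters follow the wires, they are in increasing order when they reach a crossing. So the full set contributes $\prod_c(1-w_c^{-1})=\lambda_{-1}(\nu_N^*)$, and Lemma \ref{lem:full} gives the required value of $P_M$. For a smaller set $S$, the first crossing outside $S$ contributes $(1+y)w_c^{-1}$. So for $N\not\cong M$ every monomial of $P_N$ is a product of the $w_c^{-1}$ over a non-empty set of crossings.

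It remains to see that all such products lie in the Newton polytope of $\lambda_{-1}(\nu_N^*)-1$. Take a generic linear functional on the exponents. If it is positive on some $w_c^{-1}$, then its maximum over the non-empty sets is attained at exactly one set. Otherwise it is attained only at one-element sets. In both cases the maximal monomial does not cancel in $\prod_c(1-w_c^{-1})-1$. This proves the containment, and hence $W=mC(\Omega_M)$.
\end{proof}

\begin{thebibliography}{FRW2}

\bibitem[Ac]{Ac} P. Achar, {\em Perverse sheaves and applications to representation theory}, AMS, 2021.

\bibitem[AMSS]{AMSS} P. Aluffi, L. C. Mihalcea, J. Sch\"urmann, C. Su, Positivity of Segre-MacPherson classes, arXiv:1902.00762.

\bibitem[AB]{AB} S. Arkhipov, R. Bezrukavnikov, Perverse sheaves on affine flags and Langlands dual group, Israel J. Math. 170 (2009).

\bibitem[BW]{BW} A. Borodin, M. Wheeler, Colored stochastic vertex models and their spectral theory, Ast\'erisque 437 (2022).

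\bibitem[B]{B} A. S. Buch, Quiver coefficients of Dynkin type, Michigan Math. J. 57 (2008).

\bibitem[BF]{BF} A. S. Buch, W. Fulton, Chern class formulas for quiver varieties, Invent. Math. 135 (1999).

\bibitem[BR]{BR} A. S. Buch, R. Rim\'anyi, A formula for non-equioriented quiver orbits of type $A$, J. Algebraic Geom. 16 (2007).

\bibitem[E1]{E1} M. Elkin, Three formulas for CSM classes of open quiver loci, arXiv:2511.17723.

\bibitem[E2]{E2} M. Elkin, Four formulas for CSM classes of open quiver loci in arbitrary orientation, arXiv:2612.03952.

\bibitem[FR0]{FR0} L. M. Feh\'er, R. Rim\'anyi, Classes of degeneracy loci for quivers: the Thom polynomial point of view, Duke Math. J. 114 (2002).

\bibitem[FR]{FR} L. M. Feh\'er, R. Rim\'anyi, Chern-Schwartz-MacPherson classes of degeneracy loci, Geom. Topol. 22 (2018); arXiv:1706.05753.

\bibitem[FRW1]{FRW1} L. M. Feh\'er, R. Rim\'anyi, A. Weber, Motivic Chern classes and K-theoretic stable envelopes, arXiv:1802.01503.

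\bibitem[FRW2]{FRW2} L. M. Feh\'er, R. Rim\'anyi, A. Weber, Characteristic classes of orbit stratifications, the axiomatic approach, arXiv:1811.11467.

\bibitem[FK]{FK} S. Fomin, A. N. Kirillov, The Yang-Baxter equation, symmetric functions, and Schubert polynomials, Discrete Math. 153 (1996).

\bibitem[FT]{FT} S. Fomin, D. Thurston, Cluster algebras and triangulated surfaces II: Lambda lengths, Mem. Amer. Math. Soc. 255 (2018).

\bibitem[J]{J} M. Jimbo, A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang-Baxter equation, Lett. Math. Phys. 11 (1986).

\bibitem[M]{M} I. G. Macdonald, {\em Notes on Schubert polynomials}, LaCIM, Montr\'eal, 1991.

\bibitem[O]{O} T. Ohmoto, Equivariant Chern classes of singular algebraic varieties with group actions, Math. Proc. Cambridge Philos. Soc. 140 (2006).

\bibitem[R1]{R1} R. Rim\'anyi, Motivic characteristic classes in cohomological Hall algebras, arXiv:1808.05654.

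\bibitem[R2]{R2} R. Rim\'anyi, Probability-theoretic interpretation of degeneracy locus formulas, arXiv:2609.06237.

\bibitem[Su]{Su} C. Su, Restriction formula for stable basis of the Springer resolution, Selecta Math. 23 (2017).

\end{thebibliography}

\end{document}
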